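\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\dee}{\mathop{}\!\mathrm{d}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\phiv}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A short proof that stumpons are non-conservative]{A short proof that the stumpons of the Camassa--Holm equation are non-conservative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Camassa--Holm equation, stumpons, cuspons, conservative solutions}
\subjclass{35C07, 35Q51}

\begin{document}

\begin{abstract}
Galtung and Grunert showed that the stumpons of the Camassa--Holm equation violate the local conservation law for the energy, whereas the cuspons obey it. We prove both assertions in a few lines, for periodic and decaying waves at once. In the frame of the wave, the energy flux is a constant plus a nonzero multiple of the indicator function of the set where the height equals the speed. This identity also shows how the plateau of a stumpon gives way under the conservative flow.
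\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm equation \cite{CamHol1993},
\begin{equation}\label{eq:CH}
  u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx}=0,
\end{equation}
is an integrable model for shallow water, whose solutions can develop infinite slopes in finite time \cite{ConEsc1998}. Weak solutions are defined through the nonlocal form
\begin{equation}\label{eq:CHP}
  u_t+uu_x+P_x=0,\qquad P=G*\Bigl(u^2+\frac12u_x^2\Bigr),\qquad G(x)=\frac12\e^{-\abs{x}},
\end{equation}
where $G$ is the fundamental solution of $1-\partial_x^2$. They are not determined by their initial data. The conservative solutions of \cite{BreCon2007,HolRay2007,HolRay2008,GruHolRay2012} are singled out by the local energy balance
\begin{equation}\label{eq:claw}
  (u^2+u_x^2)_t+\bigl(u(u^2+u_x^2)-u^3+2Pu\bigr)_x=0,
\end{equation}
in which the density $u^2+u_x^2$ is replaced by a measure when energy concentrates.

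Lenells \cite{Lenells2005} found all bounded traveling waves of \eqref{eq:CH}. Among them are the cuspons and the stumpons, the latter being cuspons with a plateau inserted at each cusp. Jamr\'oz \cite{Jamroz2016} mentioned stumpons as examples of a transfer of energy which is continuous in time. Galtung and Grunert \cite[Theorems 3.1 and 4.1]{GalGru2022} proved that stumpons, in contrast to cuspons, fail to satisfy \eqref{eq:claw} and hence are not conservative. Our purpose is to give a simpler proof of their theorem.

The proof in \cite{GalGru2022}, which is the only one we know of, has two parts. First, the convolution $P$ is evaluated by splitting the line into the intervals where the profile is smooth, integrating by parts twice on each, and showing that the boundary terms vanish. Second, a Rankine--Hugoniot condition is derived at an edge of the plateau, much as in \cite{GruRei2020}: a strip around the edge is removed from the $(t,x)$-plane, Green's theorem is applied on either side, and the strip is shrunk. The assertions on cuspons and on decaying waves are left to repetitions of this analysis.

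We replace both parts by one algebraic identity on the whole line. The energy flux in the frame of the wave is
\[
  J=K\chi_C-b+\phiv w,
\]
where $\phiv$ is the profile, $C$ is the set of its cusps or plateaus, $K\neq0$ and $b$ are constants, and $w$ is bounded and continuous. Thus $J$ jumps for a stumpon, and no formula for $P$ is needed to see this. One more line gives $w''=w$, so that $w=0$ and $J$ is constant for a cuspon.

Several ingredients have appeared before. The constant $K$ is the obstruction found in \cite{GalGru2022}, and $w=0$ is the formula for $P$ in \cite[Proposition 2.1]{GalGru2022}. Our proof of that formula adds a uniqueness argument to the observation in \cite[Remark 1]{GalGru2022} that it is consistent with the Helmholtz equation. That a steady solution of a conservation law has constant flux is classical, and Guelmame, Junca, Clamond, and Pego \cite{GJCP} use this in their discussion of conservative traveling waves for a regularized Burgers equation. Finally, in his proof of the stability of cuspons, Palacios \cite{Palacios2026} notes that a function which solves the first order equation of the cuspon almost everywhere can have no plateau at the height of the cusp. This is the mechanism behind the term $K\chi_C$.

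Section \ref{s:travel} recalls what cuspons and stumpons are. Section \ref{s:cons} contains the theorem and its complete proof. Section \ref{s:plateau} is an application: we use the flux to recover the collapse of the plateau, which was established in \cite{GalGru2022} by a computation in Lagrangian coordinates.

\section{Traveling waves with cusps and plateaus}\label{s:travel}

The description below is taken from \cite[Theorem 1 and Lemma 4]{Lenells2005}. A traveling wave with speed $s$ is a function $u(t,x)=\phiv(x-st)$ whose profile $\phiv\in H^1_{\mathrm{loc}}(\R)$ satisfies
\begin{equation}\label{eq:tw}
  \bigl((\phiv-s)^2\bigr)''=(\phiv')^2+3\phiv^2-2s\phiv-a
\end{equation}
in the sense of distributions, for some $a\in\R$. We write $C=\{x\mid\phiv(x)=s\}$ and denote its indicator function by $\chi_C$.

\subsection{Cuspons}
Let $m$, $s$, $M$, and $z=s-M-m$ satisfy either $z\le m<s<M$ or $z\ge m>s>M$. The wave points upward in the first case and downward in the second. Define $a$, $b$, and $K$ by
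\begin{equation}\label{eq:R}
  R(y)=(M-y)(y-m)(y-z)=-y^3+sy^2+ay+b,\qquad K=R(s).
\end{equation}
Then $K>0$ in the first case and $K<0$ in the second. The cuspon with these parameters is a solution of \eqref{eq:tw} with values between $m$ and $s$, which is smooth outside $C$ and satisfies
\begin{equation}\label{eq:first}
  (s-\phiv)(\phiv')^2=R(\phiv)\quad\text{on }\R\setminus C.
\end{equation}
We place a cusp at the origin. If $z\ne m$, the cuspon has a period $2L$ and $C=2L\Z$. If $z=m$, it decays, in the sense that $\phiv-m\in H^1(\R)$, and $C=\{0\}$.

\subsection{Stumpons}
When $a=s^2$, one may replace every cusp by an interval of length $2\ell>0$ on which $\phiv=s$. The resulting profile is a stumpon, and it still satisfies \eqref{eq:tw} and \eqref{eq:first}. Now $C=[-\ell,\ell]+2(L+\ell)\Z$ in the periodic case and $C=[-\ell,\ell]$ in the decaying case.

\section{Conservative and non-conservative traveling waves}\label{s:cons}

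A conservative solution is a pair $(u,\mu)$ which satisfies
\begin{equation}\label{eq:cons}
  u_t+uu_x+P_x=0,\qquad \mu_t+(u\mu-u^3+2Pu)_x=0,\qquad P=\frac12G*(u^2+\mu)
\end{equation}
in the sense of distributions. Here $u(t)\in H^1_{\mathrm{loc}}(\R)$, and $\mu(t)$ is a positive Radon measure with absolutely continuous part $(u^2+u_x^2)\dee x$. To cover periodic and decaying solutions together, we only ask that
\begin{equation}\label{eq:bound}
  \sup_{x\in\R}\mu(t)([x,x+1])\quad\text{is locally bounded in }t.
\end{equation}
The measure in \cite{GalGru2022} is normalized to have density $(u-m)^2+u_x^2$, and adding $(2mu-m^2)\dee x$ to it turns the system used there into \eqref{eq:cons}. If $\mu(t)$ has no singular part for almost every $t$, then \eqref{eq:cons} is the same as \eqref{eq:CHP} and \eqref{eq:claw}.

\begin{thm}\label{thm:main}
Cuspons, whether periodic or decaying, satisfy \eqref{eq:claw} in the weak sense and are conservative solutions with $\mu=(u^2+u_x^2)\dee x$. Stumpons, whether periodic or decaying, do not satisfy \eqref{eq:claw} in the weak sense and are not conservative solutions for any choice of $\mu$.
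\end{thm}

\begin{proof}
Let $u(t,x)=\phiv(x-st)$ be any of these waves. In \eqref{eq:CHP} we have $P(t,x)=p(x-st)$, where $p=G*f$ and $f=\phiv^2+\frac12(\phiv')^2$. The function $p$ is bounded and continuous, since $f$ is either periodic and locally integrable, or a constant plus an integrable function. The left-hand side of \eqref{eq:claw} is the distribution $J'(x-st)$, where
\[
  J=(\phiv-s)(\phiv')^2-s\phiv^2+2p\phiv\in L^1_{\mathrm{loc}}(\R).
\]
Hence \eqref{eq:claw} holds if and only if $J$ is constant almost everywhere.

The first term of $J$ equals $-R(\phiv)$ outside $C$, by \eqref{eq:first}, and it equals $0=K-R(\phiv)$ almost everywhere on $C$. Inserting \eqref{eq:R}, we obtain
\begin{equation}\label{eq:key}
  J=K\chi_C-b+\phiv w\quad\text{a.e.},\qquad\text{where}\quad w=2p+\phiv^2-2s\phiv-a.
\end{equation}
As $\phiv w$ is continuous and $K\ne0$, the flux $J$ jumps at the edges of a plateau. Therefore stumpons violate \eqref{eq:claw}.

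Next, $p''=p-f$ and \eqref{eq:tw} give, in the sense of distributions on $\R$,
\[
  w''=\bigl(2p-2\phiv^2-(\phiv')^2\bigr)+\bigl((\phiv')^2+3\phiv^2-2s\phiv-a\bigr)=w.
\]
Thus $w$ is a bounded linear combination of $\e^{x}$ and $\e^{-x}$, that is, $w=0$. In particular \eqref{eq:CHP} holds, because $u_t+uu_x+P_x=\frac12w'(x-st)$. For a cuspon, $C$ is a null set and $J=-b$ almost everywhere. Therefore cuspons satisfy \eqref{eq:claw} and are conservative.

Finally, suppose that a stumpon satisfied \eqref{eq:cons} for some $\mu$, with singular part $\sigma$. Subtracting \eqref{eq:CHP} gives $(G*\sigma)_x=0$. For almost every $t$, the singular measure $\sigma=(1-\partial_x^2)(G*\sigma)$ is then a multiple of Lebesgue measure, and so it vanishes. This would imply \eqref{eq:claw}, which we have excluded.
\end{proof}

\begin{rem}
The proof gives the flux exactly,
\begin{equation}\label{eq:flux}
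  J=K\chi_C-b\quad\text{a.e.},\qquad K=(M-s)(s-m)(s-z).
\end{equation}
An upward-pointing stumpon thus creates energy at the rate $K$ at the left edge of each plateau and destroys it at the same rate at the right edge. This is why its total energy does not reveal the failure of \eqref{eq:claw}.
\end{rem}

\begin{rem}
For any bounded traveling wave, testing \eqref{eq:tw} with the translates of a fixed bump function shows that $\int_x^{x+1}(\phiv')^2$ is bounded in $x$. Hence $p$ is bounded, and $w=0$ as above. It follows that a bounded traveling wave is conservative if and only if
\[
  (s-\phiv)(\phiv')^2=-\phiv^3+s\phiv^2+a\phiv+b
\]
almost everywhere on $\R$, the set $C$ included, for a single constant $b$.
\end{rem}

\section{The conservative solution with stumpon initial data}\label{s:plateau}

It is also shown in \cite[Propositions 3.2 and 4.2]{GalGru2022} that the conservative flow does not preserve the plateau of a stumpon. We deduce this from \eqref{eq:flux}. We consider conservative solutions for which $u$ is continuous and $t\mapsto\int g\dee\mu(t)$ is continuous for every $g\in C_c(\R)$. The solutions constructed by the method of characteristics in \cite{HolRay2008,GruHolRay2012} are of this kind.

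\begin{prp}\label{prp:plateau}
Let $\phiv$ be a stumpon profile, and let $(u,\mu)$ be such a conservative solution with initial data $(\phiv,(\phiv^2+(\phiv')^2)\dee x)$. Then, for every $\zeta\in C_c^\infty(-\ell,\ell)$,
\begin{equation}\label{eq:fall}
  \int_\R\bigl(u(t,x+st)-s\bigr)\zeta(x)\dee x=-\frac{\lambda K}{4}\,t^2\int_\R\zeta(x)\cosh(x)\dee x+o(t^2)\quad\text{as }t\downarrow0,
\end{equation}
where $\lambda=\sinh(L)/\sinh(L+\ell)$ in the periodic case and $\lambda=\e^{-\ell}$ in the decaying case.
\end{prp}

Taking $\zeta\ge0$, we see that the mean height of any part of the plateau decreases for an upward-pointing stumpon and increases for a downward-pointing one. Moreover, every open subinterval of $(-\ell,\ell)$ supports a $\zeta$ with $\int\zeta=0$ and $\int\zeta\cosh\neq0$. Hence $u(t,\cdot+st)$ is not constant on that subinterval for small $t>0$.

\begin{proof}
We replace $x$ by $x+st$ and keep the names $u$, $\mu$, and $P$. Then \eqref{eq:cons} reads
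\[
  u_t+F_x=0,\qquad \mu_t+\mathcal J_x=0,\qquad F=\frac12(u-s)^2+P,\qquad \mathcal J=(u-s)\mu-u^3+2Pu.
\]
At $t=0$, the function $F$ is constant because $w=0$, and $\mathcal J=J\dee x$. For $0\le t\le1$, the bound \eqref{eq:bound} shows that $u$, $P$, and $P_x$ are bounded, and that $F_x$ is bounded in $L^2(x,x+1)$, uniformly in $t$ and $x$. By a cutoff, it also allows exponentially decaying test functions, both in the equations and in the continuity assumption on $\mu$. In particular, $F$ is continuous.

Let $A(t)$ be the left-hand side of \eqref{eq:fall}, so that $A'(t)=\int F\zeta'\dee x$ and $A(0)=A'(0)=0$. Put $r=u-\phiv$ and $g=G*\zeta'$. The function $g$ is smooth and decays exponentially together with its derivatives. Since $G$ is even and $\phiv=s$ on the support of $\zeta$,
\[
  A'(t)-A'(0)=\frac12\int_\R(\zeta'+g)r^2\dee x+\int_\R\phiv g\,r\dee x+\frac12\int_\R g\dee\bigl(\mu(t)-\mu(0)\bigr).
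\]
The first term is $O(t^2)$, because $r=-\int_0^tF_x\dee\tau$. The second equals $\int_0^t\int_\R(\phiv g)'F\dee x\dee\tau$. It is $o(t)$ by dominated convergence, since $(\phiv g)'$ is integrable with integral zero and $F(0,\cdot)$ is constant. The third equals $\frac12\int_0^t\int_\R g'\dee\mathcal J(\tau)\dee\tau=\frac t2\int_\R g'J\dee x+o(t)$. Now $g'=G*\zeta-\zeta$ has integral zero, so \eqref{eq:flux} yields
\[
  A''(0)=-\frac K2\int_{\R\setminus C}G*\zeta\dee x=-\frac K2\int_\R\zeta\rho\dee x,\qquad \rho=G*\chi_{\R\setminus C}.
\]
The function $\rho$ is even and satisfies $\rho''=\rho$ on $(-\ell,\ell)$, so $\rho(x)=\rho(0)\cosh(x)$ there. Finally, $\rho(0)=\int_{(0,\infty)\setminus C}\e^{-x}\dee x=\lambda$, by a geometric series in the periodic case.
\end{proof}

Formula \eqref{eq:fall} is an averaged, Eulerian form of the expansion along characteristics in \cite{GalGru2022}, and the initial acceleration $-\frac12\lambda K\cosh(x)$ agrees with the one computed there.

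\end{document}
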